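# An optimal effective Positivstellensatz for signomials, without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler and Murray proved that a signomial which is positive on the feasible part of a compact convex set has a conditional SAGE certificate after multiplication by some power $w^r$ of a fixed posynomial. Their proof gives no bound on $r$. We remove the compactness assumption and show that $r=O(nd/\varepsilon)$ suffices, with an absolute constant. Here $n$ is the number of variables, $d$ is the degree, and $\varepsilon\le 1$ is a normalized positivity margin. The bound is independent of the real exponents, the number of monomials, the convex set and the number of constraints. It is optimal up to an absolute constant. We also determine the worst-case convergence rate of the Dressler–Murray hierarchy of lower bounds.

## 1. Setting and previous results

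Write $\mathrm e^\alpha(x)=\exp\langle\alpha,x\rangle$ for $\alpha,x\in\mathbb R^n$. A *signomial* is a finite real linear combination of such functions. A *posynomial* is a signomial with nonnegative coefficients, and $g\preceq h$ means that $h-g$ is a posynomial. A signomial is *$X$-AGE* if it is nonnegative on $X\subseteq\mathbb R^n$ and has at most one negative coefficient. It is *$X$-SAGE* if it is a sum of $X$-AGE signomials [CS, MCW].

Fix a finite set $A\subset\mathbb R^n$ with $m\ge1$ elements and a posynomial
$$w=\sum_{\alpha\in A}c_\alpha \mathrm e^\alpha,\qquad c_\alpha>0 .$$
The *standard setting* is that of [DM], where $0\in A$ and all $c_\alpha=1$. Let $A_d$ be the $d$-fold sumset of $A$, and let $\mathbb R[A]_d$ be the space of signomials supported in $A_d$. For $h\in\mathbb R[A]_d$, let $\|h\|_d$ be the least $M$ with $-Mw^d\preceq h\preceq Mw^d$. Then $|h|\le\|h\|_d\,w^d$ pointwise.

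Throughout, $X\subseteq\mathbb R^n$ is nonempty and convex, and $g_1,\dots,g_s$ are signomials, with $s=0$ allowed. Put
$$v=\max\{0,-g_1,\dots,-g_s\},\qquad K=\{x\in X: v(x)=0\}.$$
A *certificate of order $r$* for $f$ is an identity
$$w^rf=\lambda_0+\sum_{j=1}^s\lambda_jg_j, \tag{1}$$
where $\lambda_0$ is $X$-SAGE and $\lambda_1,\dots,\lambda_s\in\mathbb R[A]_r$ are posynomials. It proves that $f\ge0$ on $K$.

**Known results for signomials.** Chandrasekaran and Shah [CS] proved the first SAGE Positivstellensätze, for rational exponents and under further structural assumptions. Wang, Jaini, Yu and Poupart [WJYP] obtained (1) for rational exponents, compact $X$ and $s=0$. The strongest result I know is the following.

> **Theorem** (Dressler–Murray [DM, §4]). In the standard setting, let $f,g_1,\dots,g_s$ lie in the ring $\bigcup_d\mathbb R[A]_d$. If $X$ is compact and $f>0$ on $K$, then (1) holds for some $r$, with $\lambda_0$ $X$-SAGE and $\lambda_1,\dots,\lambda_s$ posynomials in that ring.

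The proof applies the Dickinson–Povh theorem [DP] to infinitely many polynomial inequalities and is not effective. I know of no earlier bound on $r$ in this generality, and no version for real exponents on unbounded domains. Pólya's theorem itself fails for irrational exponents [De].

**Known results for polynomials.** Powers and Reznick [PR] bounded the exponent in Pólya's theorem, and [BT] extends that theorem to sparse supports. Both require positivity on the whole orthant. For Dickinson–Povh certificates, [MMLT] gives degree $O(\varepsilon^{-c})$ with an instance-dependent $c$. For Krivine–Stengle and extended Handelman certificates, [HVZ] gives degree $O(\varepsilon^{-2L})$, where $L$ is a Łojasiewicz exponent. Optimal bounds for sums of squares are announced in [B+]. These results do not cover real exponents or general convex $X$.

## 2. New results

Put
$$\nu=\min\{m-1,\ 400(n+1)\}.$$

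**Theorem 1.** Let $X$ be any nonempty convex set, let $f,g_1,\dots,g_s$ be any signomials, and let $d\ge1$ be an integer. Suppose that $\varepsilon,M>0$ and $\Lambda\ge0$ satisfy

- (a) $f+\Lambda v\ge\varepsilon w^d$ on $X$;
- (b) $f\succeq-Mw^d$, and $f-\Lambda g_j\succeq -Mw^d$ for all $j$.

Then $f$ has a certificate of every order $r\ge0$ such that
$$r+1\ \ge\ \nu\,d\left(1+\frac M\varepsilon\right). \tag{2}$$
The multipliers satisfy $\lambda_1+\dots+\lambda_s\preceq\Lambda w^r$. If $d=1$, the condition $r+1\ge(m-1)M/\varepsilon$ also suffices.

If $f,g_j\in\mathbb R[A]_d$, then (b) holds with $M=\|f\|_d+\Lambda\max_j\|g_j\|_d$. The theorem does not need a ring, however. For example, let $P$ and $Q\ne0$ be arbitrary posynomials with $P\ge(1+\varepsilon)Q$ on $X$. Taking $w=Q$ shows that $Q^r(P-Q)$ is $X$-SAGE once $r+1\ge400(n+1)(1+1/\varepsilon)$.

The next statement identifies the exact replacement for compactness.

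**Corollary 2.** Let $f,g_1,\dots,g_s\in\mathbb R[A]_d$.

1. The signomial $f$ lies in the interior of the set of elements of $\mathbb R[A]_d$ having a certificate if and only if
$$\inf_X\ \max\{f,v\}/w^d>0. \tag{3}$$
2. Suppose that $X$ is closed, that $f>0$ on $K$, and that for some $c>0$ we have $\max\{f,v\}\ge cw^d$ on $X$ outside a bounded set. Then $f$ has a certificate.
3. Suppose that $X$ is closed, that $0\in A\cap\operatorname{int}\operatorname{conv}A$, and that $f\in\mathbb R[A]_{d-1}$. Then $f\ge0$ on $K$ if and only if $f+\varepsilon w^d$ has a certificate for every $\varepsilon>0$.

For compact $X$ the last hypothesis of part 2 is vacuous, so we recover the Dressler–Murray theorem. For $s=0$, part 1 covers the whole interior of the cone of $X$-nonnegative elements of $\mathbb R[A]_d$, including when $X=\mathbb R^n$ and the exponents are irrational.

Now take the standard setting and $f,g_j\in\mathbb R[A]_d$. Let $f^*=\inf_Kf$, and let $d_f\ge1$ be minimal with $f\in\mathbb R[A]_{d_f}$. For $D\ge d_f$, the level-$D$ bound of [DM, §5] is
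$$f^{(D)}=\sup\Big\{\gamma:\ w^{D-d_f}(f-\gamma)-\sum_j\lambda_jg_j\ \text{ is $X$-SAGE}\Big\}.$$
Here $\lambda_j$ ranges over the $X$-SAGE signomials supported in $\{\alpha\in A_D:\alpha+\operatorname{supp}g_j\subseteq A_D\}$. Dressler and Murray proved that $f^{(D)}\uparrow f^*$ for compact $X$, without a rate.

**Theorem 3.** In this setting let $X$ be compact and $K\neq\emptyset$. Suppose that for some $c>0$ and $\theta\in(0,1]$,
$$f\ge f^*-c\,v^\theta\quad\text{on }X. \tag{4}$$
Then $f^*-f^{(D)}=O(D^{-\theta})$. In particular, the error is always $O(1/D)$ when $s=0$.

Since $f$ is Lipschitz on $X$, condition (4) follows from an error bound $\operatorname{dist}(x,K)\le c'v(x)^\theta$. By the Łojasiewicz inequality [BM, §6], such a bound holds for some $\theta$ whenever the compact set $X$ is subanalytic. This includes sets defined by finitely many linear or signomial inequalities.

These bounds are sharp. For $n\ge2$ put
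$$Q=e^{x_1}+\dots+e^{x_n},\qquad X_n=\{x: Q(x)\le1,\ e^{x_i}\ge 1/(2n)\text{ for all }i\}.$$
The set $X_n$ is compact and convex.

**Theorem 4.** Let $n\ge2$.

1. Let $X=X_n$, $w=1+Q$, $s=0$, $d\ge1$ and $0<\varepsilon\le1/64$. Then $f=(1+\varepsilon)2^d-w^d$ satisfies (a) and (b) with $M=1$, and $\nu=n$. If $\mu f$ is $X$-SAGE for some nonzero posynomial $\mu\in\mathbb R[A]_r$, then $r\ge nd/(64\varepsilon)$.
2. Let $X=\{Q\le1\}$ and $\varepsilon>0$. Then $Q^r(1+\varepsilon-Q)$ is $X$-SAGE if and only if $r+1\ge(n-1)/\varepsilon$.
3. For $X=X_n$, $w=1+Q$, $s=0$ and $f=-Q$, we have $f^*-f^{(D)}\ge n/(8n+16D)$.
4. For every rational $\theta\in(0,1]$ there is a problem with three variables and one constraint that satisfies the hypotheses of Theorem 3 and has $f^*-f^{(D)}\ge(8D+8)^{-\theta}$ at every level.

Thus (2) is optimal up to an absolute constant, jointly in $n$, $d$ and $M/\varepsilon$. This remains true if $X$ is compact and the posynomial denominator may depend on $f$. The bound for $d=1$ is exactly optimal. Part 4 contrasts with the rates announced for sums of squares in [B+], whose exponents do not depend on the Łojasiewicz exponent.

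**Method.** We divide $w^r$ into pieces, one for each term in the expansion of $w^{r+d}$. Each piece, multiplied by $w^d$, almost dominates its term everywhere on $\mathbb R^n$. Section 3 reduces the construction of these pieces to a leave-one-out prediction problem. Section 4 solves that problem with a loss depending only on $n$. No polynomial Positivstellensatz is used.

## 3. From predictors to certificates

For $x\in\mathbb R^n$, define a probability vector on $A$ by
$$p_x(\alpha)=c_\alpha \mathrm e^\alpha(x)/w(x).$$
For a word $a=(a_1,\dots,a_N)\in A^N$, let $a_{-i}$ be the word with its $i$-th letter deleted. Put $u_a=\prod_ic_{a_i}\mathrm e^{a_i}$, so that $w^N=\sum_{a\in A^N}u_a$.

**Definition.** An *$(N,\rho)$-predictor* is a family of probability vectors $q(\cdot\mid b)$ on $A$, indexed by $b\in A^{N-1}$, such that
$$\frac1N\sum_{i=1}^N\frac{q(a_i\mid a_{-i})}{p_x(a_i)}\ge\rho\qquad\text{for all }a\in A^N,\ x\in\mathbb R^n. \tag{5}$$

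This is a pointwise, multiplicative relative of sample amplification [AGHSV].

**Proposition 5.** For every $N\ge1$ there is an $(N,\rho)$-predictor with each of the values
$$\text{(i)}\quad\rho=\frac N{N+m-1},\qquad\qquad\text{(ii)}\quad\rho=1-\frac{400(n+1)}N.$$
In particular, there is one with $\rho=1-\nu/N$.

*Proof of (i).* Use Laplace's rule,
$$q(\alpha\mid b)=\frac{1+\#\{i:b_i=\alpha\}}{N+m-1}.$$
If $\alpha$ occurs $k_\alpha$ times in $a$, the left side of (5) equals
$$\frac1{N(N+m-1)}\sum_\alpha\frac{k_\alpha^2}{p_x(\alpha)}.$$
The sum is at least $N^2$ by Cauchy–Schwarz. ∎

Part (ii) is proved in Section 4.

**Lemma 6.** Suppose there are $(N,\rho_N)$-predictors with $\rho_N>0$ for $N=r+1,\dots,r+d$. Put $\rho=\prod_N\rho_N$. Then there are posynomials $R_a$, for $a\in A^{r+d}$, such that
$$\sum_aR_a=w^r\qquad\text{and}\qquad w^dR_a\ge\rho\,u_a\ \text{ on }\mathbb R^n.$$

*Proof.* For words of length $r$, put $R_a=u_a$. For words of length $N>r$, use the $(N,\rho_N)$-predictor to define
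$$R_a=\frac1N\sum_{i=1}^Nq(a_i\mid a_{-i})\,R_{a_{-i}}.$$
Each $q(\cdot\mid b)$ sums to one, so $\sum_{a\in A^N}R_a=\sum_{b\in A^{N-1}}R_b$. Hence all these sums equal $w^r$.

Also $w(x)u_{a_{-i}}(x)=u_a(x)/p_x(a_i)$. By induction on $N$ and (5),
$$w(x)^{N-r}R_a(x)\ge\rho_{r+1}\cdots\rho_{N-1}\,u_a(x)\,\frac1N\sum_i\frac{q(a_i\mid a_{-i})}{p_x(a_i)}\ge\rho_{r+1}\cdots\rho_N\,u_a(x).\qquad∎$$

**Proof of Theorem 1.** Take $\rho_N=1-\nu/N$, which is positive for $N>r$ by (2). Bernoulli's inequality and (2) give
$$\rho\ge1-\frac{\nu d}{r+1}\ge\frac M{M+\varepsilon}.$$
If $d=1$ and $r+1\ge(m-1)M/\varepsilon$, take instead $\rho=(r+1)/(r+m)$, which is again at least $M/(M+\varepsilon)$. Let $R_a$ be given by Lemma 6.

Put $g_0=0$ and $P_j=f-\Lambda g_j+Mw^d$ for $0\le j\le s$. By (b), each $P_j$ is a posynomial. By (a), $\max_jP_j\ge(M+\varepsilon)w^d$ on $X$.

Fix $a\in A^{r+d}$ and set
$$F_j=R_aP_j/u_a-M.$$
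Since $u_a$ is a single positive term, $R_aP_j/u_a$ is a posynomial. Thus $F_j$ is convex. On $X$ we have $\max_jF_j\ge\rho(M+\varepsilon)-M\ge0$.

We now use the standard theorem of the alternative for convex inequalities [FGH], whose proof is short. The set
$$\{z\in\mathbb R^{s+1}:\ \text{some }x\in X\text{ has }z_j>F_j(x)\text{ for all }j\}$$
is nonempty, convex and upward closed, and it does not contain $0$. Separating it from $0$ gives numbers $t_{a,j}\ge0$ with $\sum_jt_{a,j}=1$ and $\sum_jt_{a,j}F_j\ge0$ on $X$.

Consequently
$$S_a=\sum_{j=0}^st_{a,j}R_aP_j-Mu_a$$
is nonnegative on $X$. It has at most one negative coefficient, so it is $X$-AGE.

For $j\ge1$, put $\lambda_j=\Lambda\sum_at_{a,j}R_a$. These are posynomials with $\sum_{j\ge1}\lambda_j\preceq\Lambda w^r$, so they lie in $\mathbb R[A]_r$. Finally,
$$\sum_aS_a=w^r(f+Mw^d)-\sum_{j\ge1}\lambda_jg_j-Mw^{r+d}=w^rf-\sum_{j\ge1}\lambda_jg_j.\qquad∎$$

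When $s=0$, Laplace's rule makes this certificate completely explicit, and its summands do not depend on $X$.

## 4. A predictor whose loss depends only on the dimension

The only feature of the family $(p_x)$ that we use is that its log-likelihood ratios lie in a linear space of dimension at most $n+1$.

Three ideas are borrowed. Comparing densities through a bounded odd function of their log-ratio comes from $\rho$-estimation [BBS]. Lemma 8 bounds an offset Rademacher complexity in the spirit of [LRS]. Lemma 7 counts cells through their vertices, as is usual for random hyperplane tessellations [SW, Ch. 10]. All the estimates we need are proved here.

Let $V\subseteq\mathbb R^N$ be a linear subspace of dimension $k\ge1$. For $U\in(0,\infty)^N$, the *pattern* of $Y\in V$ is the vector $\tau\in\{0,\pm1\}^N$ with $\tau_i=0$ if $|Y_i|\le U_i$, and $\tau_i=\operatorname{sgn}Y_i$ otherwise. Let $\mathcal T(U)$ be the set of patterns of elements of $V$. Write $|\tau|$ for the number of nonzero entries of $\tau$.

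**Lemma 7.** Let $c>0$, and let $U_1,\dots,U_N$ be independent with $\mathbb P(U_i\ge u)=e^{-cu^2}$ for $u\ge0$. For $0<\kappa<1$,
$$\mathbb E\sum_{\tau\in\mathcal T(U)}\kappa^{|\tau|}\le\left(\frac{4\sqrt{2\pi}}{1-\kappa}\right)^k.$$

*Proof.* Multiplying $U$ by a positive scalar does not change $\mathcal T(U)$, so assume $c=1$.

Call $T\subseteq[N]$ a *basis* if $Y\mapsto Y_T$ is an isomorphism $V\to\mathbb R^T$. For each basis $T$, there are $2^k$ points $Y\in V$ with $|Y_i|=U_i$ for all $i\in T$. Call them the *$T$-vertices*. They depend only on $U_T$. Hence, almost surely, every $T$-vertex satisfies $|Y_i|\ne U_i$ for all $i\notin T$.

For $\tau\in\mathcal T(U)$, consider the polyhedron
$$\{Y\in V:\ |Y_i|\le U_i\text{ if }\tau_i=0,\quad\tau_iY_i\ge U_i\text{ if }\tau_i\neq0\}.$$
It is nonempty. It contains no line, because every coordinate is bounded on at least one side. So it has a vertex $Y$, which is a $T$-vertex for some basis $T$.

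Outside $T$, the vector $\tau$ agrees with the pattern of $Y$. For $i\in T$ we have $\tau_i\in\{0,\operatorname{sgn}Y_i\}$. Thus each pair $(T,Y)$ accounts for at most $2^k$ patterns, and
$$\sum_{\tau\in\mathcal T(U)}\kappa^{|\tau|}\le2^k\sum_T\ \sum_{T\text{-vertices }Y}\ \prod_{i\notin T}\kappa^{\mathbf 1\{|Y_i|>U_i\}}.$$

The density of $U_i$ is $2ue^{-u^2}$. Regarding $Y\in V$ as a function of $Y_T$, the expectation of the right side is
$$4^k\sum_T\int_{\mathbb R^T}\prod_{i\in T}|Y_i|e^{-Y_i^2}\prod_{i\notin T}\big(\kappa+(1-\kappa)e^{-Y_i^2}\big)\,dY_T.$$
Expanding the last product, this becomes
$$\Big(\frac4{1-\kappa}\Big)^k\sum_{J\subseteq[N]}(1-\kappa)^{|J|}\kappa^{N-|J|}I_J,\qquad I_J=\sum_{\text{bases }T\subseteq J}\int_{\mathbb R^T}e^{-\|Y_J\|^2}\prod_{i\in T}|Y_i|\,dY_T.$$
The weights $(1-\kappa)^{|J|}\kappa^{N-|J|}$ sum to one, so it suffices to show that $I_J\le(2\pi)^{k/2}$.

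We may assume that $J$ contains a basis. Choose linear coordinates $z\in\mathbb R^k$ on $V$ such that $Y_J=Zz$ with $Z^{\mathsf T}Z=I$. Then $dY_T=|\det Z_T|\,dz$, and $\sum_T(\det Z_T)^2=1$ by Cauchy–Binet. By Cauchy–Schwarz,
$$\sum_{T\subseteq J}|\det Z_T|\prod_{i\in T}|Y_i|\le\Big(\prod_{i\in J}(1+Y_i^2)\Big)^{1/2}\le e^{\|z\|^2/2}.$$
Therefore $I_J\le\int_{\mathbb R^k} e^{-\|z\|^2/2}\,dz=(2\pi)^{k/2}$. ∎

Define
$$\omega(t)=e^{-t^2/6},\qquad\bar\omega=1-\omega,\qquad\psi(t)=t\,\omega(t)+2\operatorname{sgn}(t)\,\bar\omega(t).$$
The function $\psi$ is odd.

**Lemma 8.** For $\sigma$ uniform on $\{\pm1\}^N$,
$$\mathbb E\sup_{Y\in V}\Big[\sum_{\sigma_i=1}\psi(Y_i)+\sum_{\sigma_i=-1}\big(1-e^{Y_i}\big)\Big]\le200k.$$

*Proof.* We first claim that for all real $t$,
$$e^t-1\ge\psi(t)+\bar\omega(t),\qquad\bar\omega(t)\ge t^2\omega(t)/6. \tag{6}$$
For $t\ge0$, we have $\psi+\bar\omega=t\omega+3\bar\omega\le t+t^2/2\le e^t-1$. For $t<0$, the number $\psi+\bar\omega=t\omega-\bar\omega$ is a convex combination of $t$ and $-1$, both of which are at most $e^t-1$. The second inequality is $e^u-1\ge u$ with $u=t^2/6$.

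Write $t=Y_i$. By (6), for either value of $\sigma_i$, the $i$-th term in the bracket is at most
$$\sigma_i\Big(\psi(t)+\frac{\bar\omega(t)}2\Big)-\frac{\bar\omega(t)}2\ \le\ \omega(t)\Big(\sigma_it-\frac{t^2}{24}\Big)+\bar\omega(t)\Big(\sigma_i\big(2\operatorname{sgn}t+\tfrac12\big)-\frac14\Big).$$

Take $U$ as in Lemma 7 with $c=1/6$, independent of $\sigma$. Then $\omega(t)=\mathbb P(|t|\le U_i)$. So the whole bracket is at most
$$\mathbb E_U\Big[\sum_{\tau_i=0}\Big(\sigma_iY_i-\frac{Y_i^2}{24}\Big)+\sum_{\tau_i\ne0}\Big(\sigma_i\big(2\tau_i+\tfrac12\big)-\frac14\Big)\Big],$$
where $\tau$ is the pattern of $Y$.

Let $V_\tau$ be the image of $V$ under the map that sets the coordinates with $\tau_i\ne0$ to zero. Let $\Pi_\tau$ be the orthogonal projection onto $V_\tau$. Completing the square bounds the first sum by $6\|\Pi_\tau\sigma\|^2$. Hence the supremum in the lemma is at most $\mathbb E_U\max_{\tau\in\mathcal T(U)}H_\tau$, where
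$$H_\tau=6\|\Pi_\tau\sigma\|^2+\sum_{\tau_i\ne0}\Big(\sigma_i\big(2\tau_i+\tfrac12\big)-\frac14\Big).$$

For fixed $\tau$, the two parts of $H_\tau$ depend on disjoint sets of signs, so they are independent. Let $G$ be a standard Gaussian vector in $\mathbb R^N$, and let $0<b<1/2$. Using $\cosh u\le e^{u^2/2}$ and $\operatorname{rank}\Pi_\tau\le k$, we get
$$\mathbb E_\sigma e^{b\|\Pi_\tau\sigma\|^2}=\mathbb E_G\mathbb E_\sigma e^{\sqrt{2b}\langle\Pi_\tau G,\sigma\rangle}\le\mathbb E_Ge^{b\|\Pi_\tau G\|^2}\le(1-2b)^{-k/2}.$$
Since $|2\tau_i+\frac12|\le\frac52$, each index with $\tau_i\ne0$ contributes to $\mathbb E_\sigma e^{H_\tau/25}$ a factor at most
$$\cosh(1/10)\,e^{-1/100}\le e^{-1/200}=:\kappa.$$
Taking $b=6/25$ gives $\mathbb E_\sigma e^{H_\tau/25}\le(5/\sqrt{13})^k\kappa^{|\tau|}$.

By Jensen's inequality and Lemma 7,
$$\mathbb E\max_{\tau\in\mathcal T(U)}H_\tau\le25\log\mathbb E\sum_{\tau\in\mathcal T(U)}e^{H_\tau/25}\le25k\log\Big(\frac5{\sqrt{13}}\cdot\frac{4\sqrt{2\pi}}{1-\kappa}\Big).$$
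The argument of the last logarithm is less than $1.4\cdot10.1\cdot201<2843<e^8$. ∎

**Proof of Proposition 5(ii).** The families $q$ form a compact product of simplices, and (5) is a closed condition for each $x$. By the finite intersection property, it suffices to satisfy (5) for all $x$ in a given finite nonempty set $F\subset\mathbb R^n$.

For a word $b$ over $A$ of any length, including zero, consider the matrix
$$B_b(y,x)=\sum_i\psi\Big(\log\frac{p_y(b_i)}{p_x(b_i)}\Big),\qquad y,x\in F.$$
It is skew-symmetric, so the associated zero-sum game has value zero. By the minimax theorem, we can fix a probability vector $\zeta_b$ on $F$ with
$$\sum_y\zeta_b(y)B_b(y,x)\ge0\qquad\text{for all }x\in F. \tag{7}$$

For $b\in A^{N-1}$, let $b'$ be the random subword that keeps each letter independently with probability $1/2$. Define
$$q(\cdot\mid b)=\mathbb E\sum_{y\in F}\zeta_{b'}(y)\,p_y.$$

Fix $a\in A^N$ and $x\in F$. Draw $\sigma$ uniformly from $\{\pm1\}^N$, and let $a^\sigma$ be the subword of $a$ on the positions with $\sigma_i=1$. Then draw $y$ from $\zeta_{a^\sigma}$ and set
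$$Y_i=\log\frac{p_y(a_i)}{p_x(a_i)}=\langle a_i,y-x\rangle+\log\frac{w(x)}{w(y)}.$$
The vector $Y$ lies in the fixed space
$$V=\{(\langle a_i,z\rangle+t)_{i\le N}:z\in\mathbb R^n,\ t\in\mathbb R\},$$
whose dimension is between $1$ and $n+1$.

Conditionally on $\sigma_i=-1$, the word $a^\sigma$ is distributed as $(a_{-i})'$. Thus
$$\frac{q(a_i\mid a_{-i})}{p_x(a_i)}=\mathbb E\big[e^{Y_i}\,\big|\,\sigma_i=-1\big].$$
Moreover, (7) gives $\mathbb E\sum_{\sigma_i=1}\psi(Y_i)\ge0$. Combining these facts with Lemma 8,
$$\begin{aligned}
N-\sum_i\frac{q(a_i\mid a_{-i})}{p_x(a_i)}&=2\,\mathbb E\sum_{\sigma_i=-1}\big(1-e^{Y_i}\big)\\
&\le2\,\mathbb E\Big[\sum_{\sigma_i=1}\psi(Y_i)+\sum_{\sigma_i=-1}\big(1-e^{Y_i}\big)\Big]\le400(n+1).
\end{aligned}$$
This is (5) with the claimed $\rho$. ∎

The proof of Theorem 1 is now complete.

## 5. Consequences

**Proof of Corollary 2.**

(1) Suppose that $\max\{f,v\}\ge cw^d$ on $X$ with $c>0$. Put $\Lambda=1+\|f\|_d/c$. At a point of $X$ where $f\ge cw^d$, clearly $f+\Lambda v\ge cw^d$. At any other point of $X$ we have $v\ge cw^d$, so
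$$f+\Lambda v\ge(\Lambda c-\|f\|_d)w^d=cw^d.$$
Theorem 1 therefore gives a certificate. Condition (3) is open in $f$, because $|h|\le\|h\|_dw^d$ for all $h\in\mathbb R[A]_d$. So $f$ is an interior point.

Conversely, if $f$ is an interior point, then $f-\varepsilon w^d$ has a certificate of some order $r$ for some $\varepsilon>0$. Put $\Lambda=\|\sum_{j\ge1}\lambda_j\|_r$. On $X$,
$$w^r(f-\varepsilon w^d)\ge\sum_{j\ge1}\lambda_jg_j\ge-\Lambda w^rv.$$
Hence $(1+\Lambda)\max\{f,v\}\ge f+\Lambda v\ge\varepsilon w^d$, which gives (3).

(2) The function $\max\{f,v\}/w^d$ is continuous and positive on $X$. It is at least $c$ outside a compact subset of $X$. So (3) holds.

(3) The assumption on $A$ gives $w(x)\to\infty$ as $\|x\|\to\infty$. Since $|f|\le\|f\|_{d-1}w^{d-1}$, the ratio $(f+\varepsilon w^d)/w^d$ tends to $\varepsilon$. If $f\ge0$ on $K$, part 2 therefore applies to $f+\varepsilon w^d\in\mathbb R[A]_d$. For the converse, evaluate the certificates on $K$ and let $\varepsilon\to0$. ∎

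**Remark.** Some condition at infinity is necessary, even if $\inf_Xf>0$. Take $X=\mathbb R^2$, $s=0$, $w=1+e^{x_1}+e^{x_2}$, and
$$f=1+e^{x_2}h(x_1),\qquad h=(e^{x_1}-1)^2(e^{x_1}-2)^2.$$
Suppose that $w^rf$ is a sum of $X$-AGE signomials $S$. Since $0\le S\le w^rf$, no exponent of any $S$ has second coordinate greater than $r+1$. Dividing by $e^{(r+1)x_2}$ and letting $x_2\to\infty$ shows that $h$ is $\mathbb R$-SAGE. An AGE signomial is an exponential times a nonnegative convex function, so a SAGE signomial has a convex zero set. But $h$ has exactly two zeros.

**Proof of Theorem 3.** Let $W=\max_Xw^d$, and note that $w\ge1$ in the standard setting. For $0<\eta\le1$, put $\Lambda_0=c^{1/\theta}\eta^{1-1/\theta}$. As in [HVZ], we linearize the error bound:
$$ct^\theta\le\eta+\Lambda_0t\qquad(t\ge0).$$
Indeed, if $ct^\theta>\eta$, then $t>(\eta/c)^{1/\theta}$, and so $ct^{\theta-1}\le\Lambda_0$.

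By (4), $f-f^*+2\eta+\Lambda_0v\ge\eta$ on $X$. Set $F=w^{d-d_f}(f-f^*+2\eta)\in\mathbb R[A]_d$. Since $1\le w^{d-d_f}\le W$ on $X$,
$$F+W\Lambda_0v\ge\eta\ge(\eta/W)\,w^d\quad\text{on }X.$$
Theorem 1 applies to $F$ with $\varepsilon=\eta/W$, $\Lambda=W\Lambda_0$ and $M=O(\eta^{1-1/\theta})$. So there is a constant $C$, independent of $\eta$, such that $F$ has a certificate of order $D-d$ whenever $D\ge C\eta^{-1/\theta}$.

Its multipliers are posynomials supported in $A_{D-d}$, so they are admissible at level $D$. Also $w^{D-d}F=w^{D-d_f}(f-f^*+2\eta)$. Hence $f^{(D)}\ge f^*-2\eta$. For $D\ge C$, take $\eta=(C/D)^\theta$. ∎

## 6. Lower bounds

The first lemma is the easy direction of the description of the dual SAGE cone in [MCW].

**Lemma 9.** Let $B\subset\mathbb R^n$ be finite and nonempty. Suppose that numbers $y_\beta>0$ and points $x_\beta\in X$, for $\beta\in B$, satisfy
$$y_\gamma\ge y_\beta\,e^{\langle\gamma-\beta,x_\beta\rangle}\qquad(\beta,\gamma\in B). \tag{8}$$
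Then $\sum_\beta h_\beta y_\beta\ge0$ for every $X$-SAGE signomial $h=\sum_{\beta\in B}h_\beta \mathrm e^\beta$.

*Proof.* Define a linear functional on all signomials by
$$L(\mathrm e^\gamma)=\max_{\beta\in B}y_\beta e^{\langle\gamma-\beta,x_\beta\rangle}\qquad(\gamma\in\mathbb R^n).$$
By (8), $L(\mathrm e^\gamma)=y_\gamma$ for $\gamma\in B$. Let $S$ be $X$-AGE, with its only possibly negative coefficient at $\gamma$. Choose $\beta$ attaining the maximum for this $\gamma$. Then $L(S)\ge y_\beta e^{-\langle\beta,x_\beta\rangle}S(x_\beta)\ge0$. ∎

We apply this to a probability measure that lies entirely outside $X_n$.

**Lemma 10.** Let $n\ge2$, $N\ge1$, $B=\{\beta\in\mathbb Z_{\ge0}^n:|\beta|\le N\}$ and $\delta=n/(8n+16N)$. There is a random vector $\xi$ with $Q(\xi)=1+\delta$ almost surely, such that the numbers $y_\beta=\mathbb E\,e^{\langle\beta,\xi\rangle}$ satisfy (8) with points $x_\beta\in X_n$. In particular, $\mathbb E\,h(\xi)\ge0$ for every $X_n$-SAGE signomial $h$ supported in $B$.

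*Proof.* Let $(T_1,\dots,T_n)$ have the Dirichlet distribution with all parameters equal to $a=1+N/n$. Put $\xi_i=\log((1+\delta)T_i)$ and
$$x_\beta=\mathbb E\big[\xi\,e^{\langle\beta,\xi\rangle}\big]/y_\beta.$$
Jensen's inequality for the tilted distribution gives (8). It remains to show that $x_\beta\in X_n$.

The tilted distribution of $T$ is Dirichlet with parameters $a+\beta_i$. Writing $\Psi=\Gamma'/\Gamma$, we therefore have
$$x_{\beta,i}=\log(1+\delta)+\Psi(a+\beta_i)-\Psi(S),\qquad S=na+|\beta|\le n+2N.$$
For $u\ge1$, the classical bounds $\log(u-\frac12)\le\Psi(u)\le\log u-\frac1{2u}$ give
$$u-\tfrac12\le e^{\Psi(u)}\le u-\tfrac12+\tfrac1{8u}\le u-\tfrac38.$$
Since $\frac{3n}8-\frac12\ge\frac n8$,
$$Q(x_\beta)\le(1+\delta)\,\frac{S-3n/8}{S-1/2}\le(1+\delta)\Big(1-\frac n{8S}\Big)\le1-\delta^2.$$
Also $e^{x_{\beta,i}}\ge(a-\frac12)/(n+2N)=1/(2n)$. Thus $x_\beta\in X_n$. ∎

**Proof of Theorem 4.**

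(1) On $X_n$ we have $w\le2$, so $f\ge\varepsilon w^d$. Clearly $f\succeq-w^d$. Suppose that $\mu f$ is $X_n$-SAGE, and apply Lemma 10 with $N=r+d$. The value $f(\xi)=(1+\varepsilon)2^d-(2+\delta)^d$ is constant, and $\mathbb E\,\mu(\xi)>0$. Hence $f(\xi)\ge0$, so
$$\varepsilon\ge\frac{d\delta}2=\frac{nd}{16(n+2r+2d)}.$$
Since $n/2+d\le nd\le nd/(64\varepsilon)$, we obtain
$$r\ge\frac{nd}{32\varepsilon}-\frac n2-d\ge\frac{nd}{64\varepsilon}.$$

(2) Sufficiency is the last assertion of Theorem 1, with $w=Q$, $m=n$ and $M=1$.

For necessity, fix $\eta>0$ and put $Z=r+1+n\eta$. For $\beta\in\mathbb Z_{\ge0}^n$ with $|\beta|\le r+1$, define
$$y_\beta=Z^{-|\beta|}\prod_i\Gamma(\beta_i+1+\eta),\qquad x_{\beta,i}=\log\frac{\beta_i+\eta}Z.$$
Then $Q(x_\beta)\le1$. For integers $k,\ell\ge0$, the recurrence for $\Gamma$ gives
$$\Gamma(k+1+\eta)\ge\Gamma(\ell+1+\eta)\,(\ell+\eta)^{k-\ell},$$
both when $k\ge\ell$ and when $k<\ell$. This proves (8).

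Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis vectors. For $|\beta|=r$,
$$\sum_iy_{\beta+\mathbf e_i}=y_\beta\,\frac{r+n+n\eta}Z.$$
If $Q^r(1+\varepsilon-Q)$ is $X$-SAGE, Lemma 9 therefore gives $1+\varepsilon\ge(r+n+n\eta)/Z$. Letting $\eta\to0$ yields $\varepsilon\ge(n-1)/(r+1)$.

(3) Here $f^*=-1$. If $w^{D-1}(-Q-\gamma)$ is $X_n$-SAGE, then Lemma 10 with $N=D$ gives $\gamma\le-1-\delta$.

(4) Write $\theta=k/\ell$ with positive integers $k\le\ell$. Put $Q=e^{x_1}+e^{x_2}$ and $z=e^{x_3}-1$, and take
$$X=X_2\times[0,\log2],\qquad w=1+Q+e^{x_3},\qquad f=-z^k,\qquad g_1=Q-1-z^\ell.$$
On $X$ we have $v=1-Q+z^\ell\ge z^\ell\ge0$. Hence $K=\{x\in X:Q=1,\ z=0\}$ is nonempty, $f^*=0$, and $f\ge-v^\theta$ on $X$.

Let $\xi$ be given by Lemma 10 with $n=2$ and $N=D$, so that $\delta=1/(8D+8)$. Append the constant third coordinate $\log(1+\delta^{1/\ell})\in[0,\log2]$ to $\xi$ and to the points $x_\beta$. Then (8) holds for the moments of the extended vector indexed by $A_D$, with points in $X$. By Lemma 9, $\mathbb E\,h(\xi)\ge0$ for every $X$-SAGE $h\in\mathbb R[A]_D$.

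Apply this to any signomial $h=w^{D-d_f}(f-\gamma)-\lambda_1g_1$ that is feasible at level $D$. Almost surely, $g_1(\xi)=0$ and $f(\xi)=-\delta^\theta$. Therefore $\gamma\le-\delta^\theta$. ∎
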